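\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\trop}{\mathrm{trop}}

\title{\textbf{Subspace Designs for Varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A subspace design is a family of linear spaces, few of which meet any given
linear space of small dimension. We construct explicit families that have this property
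for all varieties of dimension $r$ and degree $d$ in $\PP^n$.
If the codimension of our subspaces is at least $r+\varepsilon n$, then at most
$(3nd)^{13/\varepsilon}$ of them meet the variety. The exponent of $d$ is optimal up to
a constant factor. Earlier bounds are exponential in $n$ when $r$ and $d$ have order~$n$.
This answers questions of Guo on variety evasive subspace families with a gap or a loss in dimension.
The proof uses Chow forms, tropical geometry, and a dimension-free bound for the
lowest degree of a binomial in a toric ideal.
\end{abstract}

\section{Introduction}

This article is about making general position explicit.
A variety $V \subset \PP^n$ of dimension $r$ is disjoint from a random linear
subspace of codimension $t>r$. In derandomization, one asks for
a short list of subspaces, written down in advance, most of which miss $V$.
When $V$ is linear, such lists are known as rank condensers and subspace designs \cite{GR,GK,GX}.
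They are basic tools in coding theory and in polynomial identity testing.

Guo \cite{Guo} posed the problem for all varieties of degree at most $d$.
He proved that for $t=r+1$ every such list has at least $\binom{d+r+1}{d}$ members.
This is exponential in $n$ already when $r=n/2$ and $d=n$.
He asked what happens when there is a gap between $r$ and $t$, as there is for subspace designs,
and whether his lower bound survives when some loss in dimension is allowed.

We show that a gap of $\varepsilon n$ brings the size down to a polynomial in $n$ and $d$,
for all $r$ and $d$ and in every characteristic. If $d$ is polynomial in $n$,
then a gap of $n^\varepsilon$ is enough. Our subspaces form the orbit of a single subspace under a one-parameter group of
diagonal matrices. A small case shows how the weights of this group enter.

\begin{example} \label{ex:first} \rm
Let $n=t=3$, over the complex numbers. For $w\in\NN^4$ and $\alpha\neq 0$, the kernel of
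$$
\begin{pmatrix} 1&1&1&1\\ 0&1&2&3\\ 0&1&4&9 \end{pmatrix}
\cdot {\rm diag}\bigl(\alpha^{w_0},\alpha^{w_1},\alpha^{w_2},\alpha^{w_3}\bigr)
$$
is the point $W_\alpha=(\alpha^{-w_0}:-3\alpha^{-w_1}:3\alpha^{-w_2}:-\alpha^{-w_3})$ in $\PP^3$.
The classical choice is $w=(0,1,2,3)$. It works well against lines and planes, but all of the
points $W_\alpha$ lie on one twisted cubic.

Now take $w=(0,1,3,7)$. The ten sums $w_i+w_j$ with $i \leq j$ are distinct. Hence every quadric
restricts to a non-zero polynomial of degree at most $14$ in $1/\alpha$.
An irreducible curve of degree at most four lies on a quadric, so it contains $W_\alpha$
for at most $14$ values of $\alpha$.

For a variety of dimension $n/2$ and degree $d$, counting monomials guarantees an equation
only in degree of order $\log d$. Separating the monomials of that degree gives
weights of size $n^{O(\log d)}$. We get polynomial weights by first passing to a toric
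variety, where equations of much lower degree turn out to exist.
\hfill $\diamondsuit$
\end{example}

Here is the plan. Section \ref{sec2} reviews earlier work, gives the construction,
and states the main result, Theorem \ref{thm:main}. It also contains a matching lower bound for the exponent.
Section \ref{sec3} proves the theorem. The central step is Lemma \ref{lem:lattice},
which finds a short vector in a lattice from its rank and its Hilbert function.

Section \ref{sec4} treats subspaces whose codimension $t$ is much smaller than $n$, with a gap of only
$\varepsilon t$. There we prove that families of polynomial size always exist.
Our explicit families fall short of this by an additive term $O(\log\log(4n/t))$ in the exponent.
Section \ref{sec5} applies the results to Noether normalization and to embeddings.

\section{One-Parameter Families}
\label{sec2}

We first state the problem and recall what is known. We then define our families,
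and finally we compare them with the earlier ones.

\subsection{Evasion and excess}

We work over an algebraically closed field $\FF$ of any characteristic. Varieties are reduced and
may be reducible. The degree of a variety is the sum of the degrees of its components.
Passing to the closure of the image under a linear map does not increase the dimension or the degree \cite{Hei}.
All logarithms are to the base two, and all implied constants are absolute.

Let $V\subset\PP^n$ be irreducible of dimension $r$, and let $W$ be a linear subspace of codimension $t$.
The {\em excess} of their intersection is
$$ \exc(V,W) \,=\, \dim(V\cap W)-(r-t) \quad \hbox{if } V\cap W\neq\emptyset, $$
and it is zero otherwise. For reducible $V$ we take the maximum over the components.
In the language of \cite{Guo}, the subspace $W$ {\em evades} $V$ when the excess is zero.
For an integer $c\geq 1$, the condition $\exc(V,W)<c$ is the {\em lossy} relaxation of evasion.
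It includes the problem with a {\em gap}: if $\dim V\leq t-c$, then it says that $V\cap W=\emptyset$.
A finite family is {\em explicit} if its equations can be computed deterministically, with bit complexity polynomial in
$n$ and the size of the family, and in $\log p$ when the characteristic is $p>0$.

Previous work concerns $c=1$, where the essential case is $t=r+1$.
Guo \cite{Guo} used Chow forms to construct explicit evasive families of size polynomial in
$n^{d\cdot\min\{n-r,\,r+1,\,d\}}$, and he proved the lower bound $\binom{d+r+1}{d}$.
Andrews and Garg \cite{AG} recently obtained explicit families of size $(nd+1)^{r+1}$.
We know of no earlier construction for general $d$ that profits from $c>1$.
The open problems in \cite[\S 6]{Guo} include the following two, which we paraphrase.
\begin{enumerate}
\item[(Q1)] Extend subspace designs to varieties. That is, allow a gap between $\dim V$ and the codimension of $W$, and
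bound the total deviation of the dimension over the family.
\item[(Q2)] Does the lower bound extend to a lossy relaxation of the problem?
\end{enumerate}

\subsection{Sidon weights and Vandermonde matrices}

A {\em relation} is a non-zero integer vector whose coordinates sum to zero.
Its {\em degree} is the sum of its positive coordinates. Thus relations of degree $h$
encode binomials of degree $h$. A vector $w\in\NN^{n+1}$ is {\em Sidon of order $h$}
if $v\cdot w\neq 0$ for all relations $v$ of degree at most~$h$.

Every relation of degree at most $3k$ on $m+1$ given coordinates has the form $a-b$, where $a$ and $b$
are distinct exponent vectors of degree $3k$. Hence the number of these relations is less than
\begin{equation}
\label{eq:count}
\binom{m+3k}{3k}^{2} \,\leq\, \binom{m+k}{k}^{6}.
\end{equation}

\begin{lemma} \label{lem:greedy}
Given a list of at most $M$ relations in $\ZZ^{n+1}$, one can find in polynomial time
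a vector $w\in\{0,1,\ldots,M\}^{n+1}$ that is orthogonal to none of them.
\end{lemma}

\begin{proof}
Choose $w_0,w_1,\ldots,w_n$ in this order. A relation whose last non-zero coordinate is in position
$j$ rules out at most one value of $w_j$.
\end{proof}

Fix distinct scalars $\gamma_0,\ldots,\gamma_n\in\FF$. For $w\in\NN^{n+1}$ and $1\leq t\leq n$, consider the $t \times (n+1)$-matrix
\begin{equation}
\label{eq:matrix}
E_t(\lambda) \,\,=\,\,
\begin{pmatrix}
\lambda^{w_0} & \lambda^{w_1} & \cdots & \lambda^{w_n}\\
\gamma_0\lambda^{w_0} & \gamma_1\lambda^{w_1} & \cdots & \gamma_n\lambda^{w_n}\\
\vdots & \vdots & & \vdots\\
\gamma_0^{t-1}\lambda^{w_0} & \gamma_1^{t-1}\lambda^{w_1} & \cdots & \gamma_n^{t-1}\lambda^{w_n}
\end{pmatrix}.
\end{equation}
For $\alpha\in\FF^*$, the kernel of $E_t(\alpha)$ is a subspace $W^t_\alpha$ of codimension $t$ in $\PP^n$.
The choice $w_i=i$ and $\gamma_i=\gamma^i$ gives the matrices used for linear spaces
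by Forbes and Shpilka \cite{FS} and by Guruswami and Kopparty \cite{GK}.
Weights that separate monomials are a standard device in identity testing \cite{KS}.
The question is which Sidon order is needed. We define
$$ k(c,d) \,\,=\,\, \min\Bigl\{\,k\geq 1 \,:\, \binom{c+k}{k}\geq 4d^2\,\Bigr\}. $$
This number depends neither on $n$ nor on the dimension of the variety.

\begin{theorem} \label{thm:main}
Let $1\leq c\leq n$ and $d\geq 1$. Set $k=k(c,d)$ and $M=\binom{n+k}{k}^6$. Let $w$
be a Sidon vector of order $3k$ with coordinates at most $M$, as given by (\ref{eq:count}) and Lemma \ref{lem:greedy}.
For every $t \in \{1,\ldots,n\}$ and every variety $V\subset\PP^n$ of degree at most $d$, we have
\begin{equation}
\label{eq:main}
\#\bigl\{\,\alpha\in\FF^* \,:\, \exc(V,W^t_\alpha)\geq c \,\bigr\}
\,\,\leq\,\, ndM \,\,\leq\,\, (3nd)^{13n/c}.
\end{equation}
If $\,c\geq n^{\delta}\lceil\log (4d^2)\rceil$ for some $0<\delta\leq 1$, then also $\,M\leq (n+1)^6(8d^2)^{6/\delta}$.
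\end{theorem}

The proof appears at the end of Section \ref{sec3}.

\subsection{Back to Guo's questions}

The following consequence answers (Q1) for gaps proportional to $n$, and it answers (Q2) in the negative
for losses of that size. Smaller gaps and losses are discussed below and in Section \ref{sec4}.
We set $\dim\emptyset=-1$.

\begin{corollary} \label{cor:design}
Fix $0<\varepsilon\leq 1$, take $c=\lceil\varepsilon n\rceil$ in Theorem \ref{thm:main}, and put $A=(3nd)^{13/\varepsilon}$.
Let $V\subset\PP^n$ be any variety of degree at most $d$.
\begin{enumerate}
\item[{\rm (a)}] If $\dim V\leq t-\varepsilon n$, then $\,\sum_{\alpha\in\FF^*}\bigl(1+\dim(V\cap W^t_\alpha)\bigr)\leq nA$.
\item[{\rm (b)}] For $V$ of any dimension, $\,\sum_{\alpha\in\FF^*}\max\{0,\,\exc(V,W^t_\alpha)-\varepsilon n\}\leq nA$.
\item[{\rm (c)}] For $0<\eta<1$ there is an explicit family of $\lceil A/\eta\rceil$ subspaces of codimension $t$,
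independent of $V$, in which all but a fraction $\eta$ of the members have excess less than $\varepsilon n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of the two sums has at most $A$ non-zero terms, and each term is at most $n$.
For (c) we let $\alpha$ range over a set $S\subset\FF^*$ of size $\lceil A/\eta\rceil$.
In characteristic zero we take $\gamma_i=i$ and $S=\{1,2,\ldots,|S|\}$. The entries of $E_t(\alpha)$ are then
integers with $O(M\log |S|+n\log n)$ bits. In characteristic $p$ we work in the smallest
finite subfield with more than $\max\{n,|S|\}$ elements. This is either $\FF_p$, or it has polynomial size and
is found by exhaustive search.
\end{proof}

The exponent cannot be improved by more than a constant factor. The next bound is proved by interpolation.
For $c=1$ it is the binomial term in Guo's lower bound.

\begin{proposition} \label{prop:lower}
Let $0 \leq r<t\leq n$, and put $c=t-r$ and $b=\lfloor d^{1/c}\rfloor$. Suppose that every variety of dimension $r$ and
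degree at most $d$ is disjoint from some member of a family $\mathcal H$ of subspaces of codimension $t$. Then $|\mathcal H|>d$ and
$$ |\mathcal H| \,\,\geq\,\, \binom{r+1+b}{b} \,\,\geq\,\, \frac{d^{(r+1)/c}}{(r+1)!}. $$
\end{proposition}

\begin{proof}
A union of $d$ linear spaces of dimension $r$ can meet any $d$ subspaces, so $|\mathcal H|>d$.
Suppose that $|\mathcal H|<\binom{r+1+b}{b}$. Fix a linear space $V_0$ of dimension $t$, and mark one point
of $V_0$ on each member of $\mathcal H$. For $j \leq c$ we construct a variety $V_j$, of pure dimension $t-j$ and degree at most $b^j$,
that contains the marked points. Let $j<c$, and let $Z$ be a component of $V_j$.
Since $\dim Z\geq r+1$, its Hilbert function in degree $b$ is at least $\binom{r+1+b}{b}$.
Hence some form $f_Z$ of degree $b$ vanishes at the marked points in $Z$, but not on all of $Z$.
We take $V_{j+1}$ to be the union of the varieties $Z\cap\{f_Z=0\}$. By B\'ezout's Theorem its degree is at most $b^{j+1}$.
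Now $V_c$ meets every member of $\mathcal H$, a contradiction.
The last inequality holds because $b+1>d^{1/c}$.
\end{proof}

So, as $d$ grows, the exponent of $d$ must be at least $\max\{1,(r+1)/c\}\geq t/(2c)$.
For $t=n$ this matches (\ref{eq:main}) up to a constant factor. Table \ref{tab:comparison} compares the bounds in two cases.
For $d=n$, a loss of $n^\delta$ permits polynomial size. On the other hand, Proposition \ref{prop:lower} shows that
a loss of $o(\log n)$ does not.

\begin{table}[htp]
\small
\centering
\begin{tabular}{|l||c|c|c|}
\hline
 & gap $c$ & $d=n$ & $d=2^n$ \\
\hline
Guo \cite{Guo}, construction & $1$ & $2^{O(n^2)}$ & $2^{O(n^3)}$ \\
Andrews and Garg \cite{AG} & $1$ & $2^{O(n\log n)}$ & $2^{O(n^2)}$ \\
Guo \cite{Guo}, lower bound & $1$ & $2^{\Omega(n)}$ & $2^{\Omega(n^2)}$ \\
\hline
Theorem \ref{thm:main} & $\lceil n^{\delta}\rceil$ & $n^{O(1/\delta)}$ & $2^{O(n^{2-\delta})}$ \\
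Theorem \ref{thm:main} & $\lceil\varepsilon n\rceil$ & $n^{O(1/\varepsilon)}$ & $2^{O(n/\varepsilon)}$ \\
\hline
\end{tabular}
\caption{Sizes of families for dimension $r=\lfloor n/2\rfloor$, with $\delta < 1$ and $\varepsilon < 1/2$ fixed and $n$ large.}
\label{tab:comparison}
\end{table}

\section{Binomials and degrees}
\label{sec3}

In this section we prove Theorem \ref{thm:main}. Let $K$ be the algebraic closure of $\FF(\lambda)$.
We extend the order of vanishing at $\lambda=0$ to a valuation $\val$ on $K$. It is trivial on $\FF$, and its residue field is $\FF$.
All varieties are defined over $\FF$, and $V(K)$ denotes the set of points with coordinates in $K$.

We begin by reducing the count in (\ref{eq:main}) to a question about the generic member of the family.
The tool is the {\em Chow form} $\Ch_V$ of an irreducible variety $V\subset\PP^n$ of dimension $r$; see \cite[\S 1]{Phi}.
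This is a polynomial in the entries of an $(r+1)\times(n+1)$-matrix, homogeneous of degree $\deg V$ in each row.
Over $\FF$, and also over $K$, it vanishes exactly when the kernel of the matrix meets $V$.

\begin{proposition} \label{prop:chow}
Let $E(\lambda)$ be a matrix over $\FF[\lambda]$ with $n+1$ columns and entries of degree at most $M$.
Let $V$ be irreducible of dimension $r$. If $\,\ker E(\lambda)$ is disjoint from $V(K)$, then
$\ker E(\alpha)$ meets $V$ for at most $(r+1)M\deg V$ values $\alpha\in\FF$.
\end{proposition}

\begin{proof}
The rows of $E(\lambda)$ have no common zero on $V(K)$. The same is then true for $r+1$ general $K$-linear combinations of the rows.
So $G\mapsto \Ch_V(G\,E(\lambda))$ is a non-zero polynomial function of the matrix $G$.
Since $\FF$ is infinite, it is non-zero at some $G$ with entries in $\FF$. For this $G$ we obtain a non-zero polynomial
in $\FF[\lambda]$ of degree at most $(r+1)M\deg V$. It vanishes at every $\alpha$ for which $\ker E(\alpha)$ meets $V$.
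\end{proof}

This way of counting is taken from Kileel, Kukelova, Pajdla and Sturmfels \cite[Proposition 3.1 and Theorem 3.2]{KKPS}.
They substitute a generic polynomial matrix with prescribed column degrees into the Chow form, in order to find
the degree of a distortion variety. Our matrix (\ref{eq:matrix}) is far from generic, so we must
prove that the hypothesis of Proposition \ref{prop:chow} holds for it.

We shall need Chardin's bound \cite{Cha}. The Hilbert function of an irreducible projective variety $Y$ of dimension $\rho$ satisfies
\begin{equation}
\label{eq:chardin}
H_Y(j) \,\leq\, \deg Y\cdot\binom{\rho+j}{\rho} \qquad \hbox{for all } j\geq 1.
\end{equation}
The next lemma draws a conclusion from this inequality in which $\rho$ does not appear.
The idea is to use (\ref{eq:chardin}) in a degree that grows with $\rho$.
We compare translates of a large lattice simplex. Two of them overlap very little unless the translation is short.

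\begin{lemma} \label{lem:lattice}
Let $J$ be a finite set, and let $L\subset\ZZ^J$ be a lattice of rank at least $c \geq 1$ whose vectors have coordinate sum zero.
Let $\rho+1$ be the rank of $\ZZ^J/L$. Suppose that, for all $j\geq 1$, the vectors in $\NN^J$ with coordinate sum $j$
fall into at most $d\binom{\rho+j}{\rho}$ classes modulo $L$. Then $L$ contains a relation of degree less than $3k(c,d)$.
\end{lemma}

\begin{proof}
Write $k=k(c,d)$, and assume that every relation in $L$ has degree at least $3k$.
Choose a subset $\sigma\subset J$ of size $\rho+1$ with $L\cap\ZZ^\sigma=\{0\}$. Its complement has ${\rm rank}(L) \geq c$ elements.
Select $c$ indices outside $\sigma$ and one index in $\sigma$. These support $\binom{c+k}{k}\geq 4d^2$
vectors in $\NN^J$ with coordinate sum $k$. Let $\mathcal A$ be a set of exactly $4d^2$ of them.
Any two distinct vectors in $\mathcal A$ differ in a coordinate outside $\sigma$.

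We set $\theta=(2d)^{1/k}$ and $m=\lfloor\rho/(\theta-1)\rfloor$. This choice ensures that
\begin{equation}
\label{eq:theta}
1+\frac{\rho}{m+1}\,\leq\,\theta, \qquad \hbox{and} \qquad 1+\frac{\rho}{m}\,\geq\,\theta \quad \hbox{if } m\geq 1.
\end{equation}
Let $T$ be the set of vectors in $\NN^\sigma$ with coordinate sum $m$. For $a\in\mathcal A$, let $T_a$ be the image
of $a+T$ in $\ZZ^J/L$. We have $|T_a|=|T|=\binom{\rho+m}{\rho}$ because $L\cap\ZZ^\sigma=\{0\}$.
The hypothesis for $j=m+k$, together with (\ref{eq:theta}), gives
\begin{equation}
\label{eq:union}
\Bigl|\bigcup_{a\in\mathcal A}T_a\Bigr| \,\,\leq\,\, d\binom{\rho+m+k}{\rho}
\,=\, d\,|T|\prod_{i=1}^{k}\Bigl(1+\frac{\rho}{m+i}\Bigr) \,\,\leq\,\, d\,\theta^k|T| \,=\, 2d^2|T|.
\end{equation}

We next bound the overlaps. Let $a\neq b$ in $\mathcal A$, and suppose that $T_a\cap T_b$ is not empty.
Each of its elements comes from a congruence $a+\tau\equiv b+\tau'$ modulo $L$, with $\tau,\tau'\in T$.
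The vector $z=\tau'-\tau$ lies in $\ZZ^\sigma$ and is congruent to $a-b$. Hence $z$ is the same for all elements of $T_a\cap T_b$.
Let $z^+$ be the positive part of $z$, and let $g$ be the coordinate sum of $z^+$.
The vector $a-b-z$ lies in $L$, and it is non-zero outside $\sigma$. It is therefore a relation, of degree at most $k+g$.
Our assumption implies $g\geq 2k$. Since $\tau'\geq z^+$ coordinatewise, we have $m\geq g$,
and there are at most $\binom{\rho+m-g}{\rho}$ choices for $\tau'$. By (\ref{eq:theta}),
$$
|T_a\cap T_b| \,\,\leq\,\, |T|\prod_{i=0}^{g-1}\frac{m-i}{\rho+m-i}
\,\,\leq\,\, |T|\Bigl(1+\frac{\rho}{m}\Bigr)^{-g} \,\leq\,\, |T|\,\theta^{-2k} \,=\, \frac{|T|}{4d^2}.
$$
The first two terms of inclusion-exclusion now yield
$$
\Bigl|\bigcup_{a\in\mathcal A}T_a\Bigr| \,\,\geq\,\, 4d^2|T|-\binom{4d^2}{2}\frac{|T|}{4d^2}
\,\,=\,\,\Bigl(2d^2+\frac12\Bigr)|T|.
$$
This contradicts (\ref{eq:union}).
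\end{proof}

The Hilbert function of a projective toric variety counts exponent vectors modulo its lattice of relations.
So Lemma \ref{lem:lattice} and (\ref{eq:chardin}) imply the following statement.

\begin{corollary} \label{cor:toric}
A homogeneous toric ideal of codimension $c\geq 1$ and degree $d$ contains a non-zero binomial
of degree less than $3k(c,d)$, whatever the number of variables.
\end{corollary}

\begin{example} \rm
Fix $h \geq 2$ and let $c$ be large. By Bose and Chowla \cite{BC}, there is a Sidon vector of order $h$ with $c+2$ coordinates,
all at most $(2c+4)^h$. The monomial curve with these exponents has codimension $c$ and degree $d\leq(2c+4)^h$.
It satisfies no equation of degree $h$. Here $k(c,d)\leq 2h+1$. So Corollary \ref{cor:toric} is sharp up to a constant factor in this range.
\hfill $\diamondsuit$
\end{example}

Tropical geometry carries the lemma over to arbitrary varieties.

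\begin{theorem} \label{thm:short}
Let $V\subset\PP^n$ be irreducible, of dimension at most $r$ and degree at most $d$. Let $x\in V(K)$, and let
$J$ be a set of $r+c+1$ indices $i$ with $x_i\neq 0$, where $c\geq 1$. Then there is a relation $v\in\ZZ^J$ of
degree less than $3k(c,d)$ such that $\sum_{i\in J}v_i\,\val(x_i)=0$.
\end{theorem}

\begin{proof}
Let $P$ be the prime ideal of all polynomials in the variables indexed by $J$ that vanish on $V$. It contains no monomial.
Its variety $Y$ is the closure of a coordinate projection of $V$, so $Y$ has dimension $\rho\leq r$ and degree at most $d$.
Let $\trop(P)$ be the set of all $u\in\RR^J$ such that, in each non-zero polynomial in $P$, the lowest $u$-weight is attained by at least two monomials.
This set contains $u=(\val(x_i))_{i\in J}$. Since $P$ is homogeneous, it is invariant under adding multiples of ${\bf 1}=(1,\ldots,1)$.
By the theorem of Bieri and Groves \cite{BG}, \cite[Theorem 3.3.5]{MS}, it is a finite union of rational polyhedral
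cones, each of dimension $\rho+1$.

Let $C$ be one of these cones that contains $u$, and let $\Lambda$ be its linear span. We have ${\bf 1}\in\Lambda$, since
otherwise $C+\RR{\bf 1}$ would have dimension $\rho+2$. So the vectors in the lattice $L=\Lambda^\perp\cap\ZZ^J$ have
coordinate sum zero. The quotient $\ZZ^J/L$ has rank $\rho+1$, and $L$ has rank $|J|-\rho-1\geq c$.

The cone $C$ is not covered by countably many proper subspaces of $\Lambda$. Hence there is a point $u'\in C$ that is orthogonal
to no integer vector outside $L$. Monomials whose exponents lie in distinct classes modulo $L$ have distinct $u'$-weights.
Since $u'\in\trop(P)$, such monomials are linearly independent modulo $P$. The number of classes in degree $j$ is therefore
at most $H_Y(j)\leq d\binom{\rho+j}{\rho}$, by (\ref{eq:chardin}). Lemma \ref{lem:lattice} gives a relation $v\in L$ of degree
less than $3k(c,d)$. It satisfies $v\cdot u=0$ because $u\in\Lambda$.
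\end{proof}

We now return to the matrix (\ref{eq:matrix}). Its maximal minors are non-zero, and this forces many terms of a solution to have the same order.
An argument of this kind was used by Dvir, Koll\'ar and Lovett \cite{DKL} for variety evasive sets.

\begin{proposition} \label{prop:ties}
Let $w\in\NN^{n+1}$ be arbitrary and $r<t\leq n$. Suppose that $\ker E_t(\lambda)$ meets $V(K)$, where $V$ is irreducible, of dimension at most $r$
and degree at most $d$. Then there is a set $J_0$ of $t+1$ indices with the following property. For $1\leq c\leq t-r$, every subset of $J_0$
of size $r+c+1$ supports a relation $v$ of degree less than $3k(c,d)$ with $v\cdot w=0$.
\end{proposition}

\begin{proof}
Let $x\in V(K)$ be in the kernel, and put $y_i=\lambda^{w_i}x_i$. We scale $x$ so that $\min_i\val(y_i)=0$.
The residues of the $y_i$ form a non-zero vector in $\FF^{n+1}$ that lies in the kernel of the Vandermonde matrix $E_t(1)$.
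Any $t$ columns of that matrix are linearly independent. So there is a set $J_0$ of $t+1$ indices whose residues are non-zero.
For $i\in J_0$ we have $x_i \neq 0$ and $\val(x_i)=-w_i$. Now apply Theorem \ref{thm:short} to the subsets of $J_0$.
\end{proof}

It remains to estimate binomial coefficients. For $k=k(c,d)$ and $m\geq c$ we have
\begin{equation}
\label{eq:bernoulli}
\binom{m+k}{k} \,=\, \prod_{i=1}^k\Bigl(1+\frac{m}{i}\Bigr) \,\,\leq\,\, \binom{c+k}{k}^{m/c} \,\leq\,\, \bigl(4(c+1)d^2\bigr)^{m/c}.
\end{equation}
The first inequality is Bernoulli's, applied to each factor. The second follows from
$\binom{c+k}{k}\leq(c+1)\binom{c+k-1}{k-1}$ and the minimality of $k$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z$ be a component of $V$, of dimension $r$, and suppose that $\exc(Z,W^t_\alpha)\geq c$.
Then $Z\cap W^t_\alpha$ is non-empty of dimension at least $r+c-t$. Since $\dim W^t_\alpha=n-t$, we have $r+c\leq n$.
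We claim that $Z$ meets $W^{r+c}_\alpha$. If $t\geq r+c$, this holds because $W^t_\alpha\subset W^{r+c}_\alpha$.
If $t<r+c$, it holds because $W^{r+c}_\alpha$ is cut out of $W^t_\alpha$ by $r+c-t$ hyperplanes.

The vector $w$ is Sidon of order $3k$. By Proposition \ref{prop:ties}, the kernel of $E_{r+c}(\lambda)$ is disjoint from $Z(K)$.
By Proposition \ref{prop:chow}, the variety $Z$ meets $W^{r+c}_\alpha$ for at most $nM\deg Z$ values of $\alpha$.
Summing over all components gives the first inequality in (\ref{eq:main}). The second follows from (\ref{eq:bernoulli}),
since $4(c+1)d^2\leq(3nd)^2$.

For the last assertion, put $\ell=\lceil\log(4d^2)\rceil$ and $k'=\lceil\ell/\log(1+n^\delta)\rceil$. Then $k'\leq\ell$, and so
$$ \binom{c+k'}{k'}\,\geq\,(1+c/k')^{k'}\,\geq\,(1+n^\delta)^{k'}\,\geq\, 4d^2. $$
Thus $k\leq k'$. Using $(n+1)^\delta\leq 1+n^\delta$, we find
$\binom{n+k}{k}\leq(n+1)^{k'}\leq(n+1)2^{\ell/\delta}\leq(n+1)(8d^2)^{1/\delta}$.
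\end{proof}

\section{Families of Small Codimension}
\label{sec4}

The exponent in Theorem \ref{thm:main} has order $n/c$, while the lower bound has order $t/c$.
These differ when $t$ is much smaller than $n$. We now treat that case.

An {\em $(r,d)$-condenser} is a $t\times N$-matrix $E(\lambda)$ over $\FF[\lambda]$ with two properties.
First, $E(\alpha)$ has rank $t$ for all $\alpha\in\FF^*$. Second, $\ker E(\lambda)$ is disjoint from $V(K)$ for every
irreducible $V\subset\PP^{N-1}$ of dimension at most $r$ and degree at most $d$.
The {\em degree} of a condenser is the largest degree of its entries. If that degree is at most $M$ then, by Proposition \ref{prop:chow},
\begin{equation}
\label{eq:bad}
\#\{\,\alpha\in\FF^* \,:\, \ker E(\alpha)\hbox{ meets }V\,\}\,\,\leq\,\,(r+1)dM
\end{equation}
for every variety $V$, irreducible or not, of dimension at most $r$ and degree at most $d$.

\begin{theorem} \label{thm:small}
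Let $0\leq r<t\leq n$ and $c=t-r$.
\begin{enumerate}
\item[{\rm (a)}] There exists an $(r,d)$-condenser of format $t\times(n+1)$ and degree at most $(3nd)^{O(t/c)}$.
\item[{\rm (b)}] Such a condenser of degree at most $(3nd)^{O(t/c\,+\,\log\log(4n/t))}$ can be computed deterministically, in time
polynomial in this bound (and in $\log p$ in characteristic $p$).
\end{enumerate}
\end{theorem}

Part (a) and Proposition \ref{prop:lower} determine the optimal exponent of $d$, up to a constant factor, for all $n$, $r$ and $t$.

\subsection{Random weights}

A random vector $w$ with small coordinates may satisfy many short relations. However, it rarely satisfies many independent ones
on a small set of indices.

\begin{proof}[Proof of Theorem \ref{thm:small} (a)]
Put $c'=\lceil c/2\rceil$, $k=k(c',d)$ and $R=\binom{t+k}{k}^6$.
Choose $w$ uniformly from $\{1,\ldots,M\}^{n+1}$, where $M=\lceil 2R\,(n+1)^{(t+1)/c'}\rceil$.
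By (\ref{eq:bernoulli}), we have $M \leq (3nd)^{O(t/c)}$.

Suppose that $E_t(\lambda)$ is not a condenser, and let $J_0$ be the set in Proposition \ref{prop:ties}. It has $r+c+1$ elements.
Pick a relation on $J_0$ that has degree less than $3k$ and is orthogonal to $w$. Delete one index in its support from $J_0$, and repeat.
This is possible as long as $r+c'+1$ indices remain. We obtain $c-c'+1\geq c'$ relations. They are linearly independent,
since each one involves an index that the later ones do not.

By (\ref{eq:count}), there are at most $(n+1)^{t+1}R^{c'}$ possibilities for $J_0$ and the first $c'$ relations.
The probability that $w$ is orthogonal to $c'$ given independent vectors is at most $M^{-c'}$.
Hence $E_t(\lambda)$ fails to be a condenser with probability at most $1/2$.
\end{proof}

\subsection{Iterated projections}

For the explicit construction we lower the ambient dimension in several steps.

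\begin{lemma} \label{lem:step}
Let $r<t<N$ and $k=k(t-r,d)$. An $(r,d)$-condenser of format $t\times N$ and degree at most
$$ \min\Bigl\{\,\binom{N+k}{k}^6,\,\,\,2^N\binom{t+k}{k}^6\,\Bigr\} $$
can be computed in time polynomial in this bound.
\end{lemma}

\begin{proof}
By (\ref{eq:count}), both numbers bound the number of relations in $\ZZ^N$ that have degree at most $3k$ and at most $t+1$ non-zero coordinates.
List these relations, and apply Lemma \ref{lem:greedy}. The resulting matrix (\ref{eq:matrix}) is a condenser by Proposition \ref{prop:ties}.
\end{proof}

\begin{lemma} \label{lem:compose}
Let $E'$ and $E''$ be $(r,d)$-condensers, of formats $t'\times N$ and $t''\times t'$, and of degrees at most $M'\geq 1$ and $M''\geq 1$.
Put $D=(r+1)dM'+1$. Then $E''(\lambda^D)\,E'(\lambda)$ is an $(r,d)$-condenser of degree at most $3(r+1)dM'M''$.
\end{lemma}

\begin{proof}
The claims on rank and degree are clear. Let $V$ be irreducible, of dimension at most $r$ and degree at most $d$.
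By (\ref{eq:bad}), there is $\alpha$ such that $\ker E'(\alpha)$ misses $V$. The image of $V$ under $E'(\alpha)$ is again irreducible, of
dimension at most $r$ and degree at most $d$. So it misses $\ker E''(\beta)$ for some $\beta$. Then $V$ misses the kernel of $E''(\beta)E'(\alpha)$.
Hence, for a suitable matrix $G$ over $\FF$, the polynomial
$$ Q(\lambda,\mu)\,=\,\Ch_V\bigl(G\,E''(\mu)\,E'(\lambda)\bigr) $$
is non-zero at $(\alpha,\beta)$. Its degree in $\lambda$ is less than $D$. Distinct monomials of $Q$ therefore stay distinct under the
Kronecker substitution $\mu=\lambda^D$. We conclude that $Q(\lambda,\lambda^D)\neq 0$, and so $V(K)$ misses the kernel of $E''(\lambda^D)E'(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small} (b)]
Put $N=n+1$ and $\ell=\lceil\log(4Nd^2)\rceil$, so that $2^\ell\leq(3nd)^3$. Define
$$ q_1=\max\{8,\lceil 2t/\ell\rceil\},\qquad q_{j+1}=q_j^2,\qquad t_j=\min\{N,\ell q_j\}. $$
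Let $s$ be the first index with $t_s=N$. Then $t<t_1<\cdots<t_s$. Since $\ell q_j\geq 2t\cdot 8^{2^{j-1}-1}$,
we have $s=O(\log\log(4n/t))$. We apply Lemma \ref{lem:step} to each consecutive pair in this sequence.

Consider first the format $t_j\times t_{j+1}$, where $1\leq j<s$, and write $q=q_j$.
The gap $c'=t_j-r$ is at least $\ell q/2$, and $t_{j+1}\leq\ell q^2$.
The integer $k'=\lceil\ell/\log(q/2)\rceil$ lies between $\ell/q$ and $\ell$. Hence
$$ \binom{c'+k'}{k'}\,\geq\,(c'/k')^{k'}\,\geq\,(q/2)^{k'}\,\geq\, 2^\ell\,\geq\, 4d^2, $$
and so $k(c',d)\leq k'$. Using $8\leq q\leq 2^\ell$, we find
$$ \binom{t_{j+1}+k'}{k'}\,\leq\,\bigl(e(1+q^3)\bigr)^{k'}\,\leq\,(q/2)^{6k'}\,\leq\,(2^\ell q)^6\,\leq\,2^{12\ell}. $$
This step has a condenser of degree at most $2^{72\ell}$.

Consider next the format $t\times t_1$. Here we use (\ref{eq:bernoulli}) and $4(c+1)d^2\leq 2^\ell$.
If $t\geq\ell$, then $t_1\leq 8t$, and the first bound in Lemma \ref{lem:step} is at most $2^{48\ell t/c}$.
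If $t<\ell$, then $t_1\leq 8\ell$, and the second bound is at most $2^{8\ell+6\ell t/c}$.

We combine these $s$ condensers by Lemma \ref{lem:compose}. The result has degree $2^{O(\ell(t/c+s))}$.
It is computed by $s-1$ multiplications of polynomial matrices, with the $\gamma_i$ chosen as in Corollary \ref{cor:design}.
\end{proof}

We do not know whether the term $\log\log(4n/t)$ can be removed from part (b).

\section{Application to Noether Normalization}
\label{sec5}

A general linear projection maps a variety of dimension $r$ finitely onto $\PP^r$.
By Guo's lower bound, a list of projections that serves all varieties of degree at most $d$
must have at least $\binom{d+r+1}{d}$ members. Enlarging the target slightly removes this obstacle.
The same holds for projections that are embeddings.

\begin{corollary} \label{cor:noether}
Let $0<\varepsilon\leq 1$, $0<\eta<1$ and $t\leq n$. In each of the two cases below, there is an explicit list of at most
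$$ \eta^{-1}\,(3nd)^{O(1/\varepsilon\,+\,\log\log(4n/t))} $$
linear maps $\FF^{n+1}\to\FF^t$ such that, for every variety $V\subset\PP^n$ of dimension at most $r$ and degree at most $d$,
all but a fraction $\eta$ of the maps have the stated property.
\begin{enumerate}
\item[{\rm (a)}] If $t\geq(1+\varepsilon)(r+1)$, the map induces a finite morphism $V\to\PP^{t-1}$.
\item[{\rm (b)}] If $t\geq(1+\varepsilon)(2r+2)$, the map induces an injective finite morphism $V\to\PP^{t-1}$.
This is a closed embedding when $V$ is smooth.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a) we have $t/(t-r)\leq 2/\varepsilon$. Evaluate the condenser of Theorem \ref{thm:small} (b) at
$\lceil (r+1)dM/\eta\rceil$ points of $\FF^*$, where $M$ is the bound on its degree. By (\ref{eq:bad}), all but a fraction $\eta$ of the kernels miss $V$.
A projection whose center misses $V$ is finite on $V$.

In case (b), let $\widehat V$ be the affine cone over $V$. The closure of the image of $\widehat V\times\widehat V$ under $(x,y)\mapsto x-y$
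is the cone over the secant variety of $V$. That variety has dimension at most $2r+1$ and degree at most $d^2$. Apply case (a) to it.
A kernel that misses the secant variety meets no point of $V$, no secant line, and no tangent line at a smooth point. The projection is then finite and injective on $V$, and
its differential is injective at every smooth point.
\end{proof}

When $\varepsilon$ is fixed and $t$ is proportional to $n$, a map from either list is specified by $O(\log n+\log d+\log(1/\eta))$ random bits.

\begin{example} \rm
Suppose that a non-empty variety $V\subset\PP^n$ of degree at most $d$ is known only through an oracle, which tells us whether a given linear space meets $V$.
Take the weights in Theorem \ref{thm:main}, fix $ndM+1$ values of $\alpha$, and query the subspaces $W^t_\alpha$ for $t=1,\ldots,n$.
Let $t_0$ be the smallest codimension in which some intersection is empty, with $t_0=n+1$ if there is none. The theorem implies
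$$ \dim V+1\,\,\leq\,\, t_0\,\,\leq\,\,\dim V+c. $$
So $(3nd)^{O(1/\varepsilon)}$ queries, fixed in advance, determine the dimension of $V$ up to an error less than $\varepsilon n$.
\hfill $\diamondsuit$
\end{example}

\begin{small}
\begin{thebibliography}{99}

\bibitem{AG} R.~Andrews and A.~Garg: {\em An improved construction of variety-evasive subspace families}, arXiv:2605.05621.

\bibitem{BG} R.~Bieri and J.~Groves: {\em The geometry of the set of characters induced by valuations}, J.~Reine Angew.~Math. {\bf 347} (1984) 168--195.

\bibitem{BC} R.~C.~Bose and S.~Chowla: {\em Theorems in the additive theory of numbers}, Comment.~Math.~Helv. {\bf 37} (1962) 141--147.

\bibitem{Cha} M.~Chardin: {\em Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull.~Soc.~Math.~France {\bf 117} (1989) 305--318.

\bibitem{DKL} Z.~Dvir, J.~Koll\'ar and S.~Lovett: {\em Variety evasive sets}, Computational Complexity {\bf 23} (2014) 509--529.

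\bibitem{FS} M.~Forbes and A.~Shpilka: {\em On identity testing of tensors, low-rank recovery and compressed sensing}, Proceedings of STOC 2012.

\bibitem{GR} A.~Gabizon and R.~Raz: {\em Deterministic extractors for affine sources over large fields}, Combinatorica {\bf 28} (2008) 415--440.

\bibitem{Guo} Z.~Guo: {\em Variety evasive subspace families}, Computational Complexity {\bf 33} (2024); arXiv:2105.02908.

\bibitem{GK} V.~Guruswami and S.~Kopparty: {\em Explicit subspace designs}, Combinatorica {\bf 36} (2016) 161--185.

\bibitem{GX} V.~Guruswami and C.~Xing: {\em List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound}, Proceedings of STOC 2013.

\bibitem{Hei} J.~Heintz: {\em Definability and fast quantifier elimination in algebraically closed fields}, Theoret.~Comput.~Sci. {\bf 24} (1983) 239--277.

\bibitem{KKPS} J.~Kileel, Z.~Kukelova, T.~Pajdla and B.~Sturmfels: {\em Distortion varieties}, Found.~Comput.~Math. {\bf 18} (2018) 1043--1071.

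\bibitem{KS} A.~Klivans and D.~Spielman: {\em Randomness efficient identity testing of multivariate polynomials}, Proceedings of STOC 2001.

\bibitem{MS} D.~Maclagan and B.~Sturmfels: {\em Introduction to Tropical Geometry}, Graduate Studies in Mathematics {\bf 161}, American Mathematical Society, 2015.

\bibitem{Phi} P.~Philippon: {\em Crit\`eres pour l'ind\'ependance alg\'ebrique}, Publ.~Math.~IH\'ES {\bf 64} (1986) 5--52.

\end{thebibliography}
\end{small}

\end{document}
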